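\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\cS{{\mathcal S}}
\def\cV{{\mathcal V}}
\def\m{{\mathfrak m}}
\def\ssm{\smallsetminus}

\begin{document}

\title{Short proofs of irreducibility for prefixed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buff, Epstein and Koch proved that the cubic polynomials with a prefixed critical point of given preperiod form an irreducible curve in moduli space, and that the same holds for quadratic rational maps. We give short proofs which work directly over $\C$. For cubic polynomials, we compare the $3$-adic sizes of the points of the curve on two parallel lines. For quadratic rational maps, no arithmetic is needed. We also reprove, without resultants, their theorem on unicritical polynomials of prime power degree.
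\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Given a rational map $f:\C\P^1\to\C\P^1$, we say that a point $z$ has \emph{preperiod} $k\geq 0$ and \emph{eventual period} $n\geq 1$ if $f^{\circ k}(z)$ is the first periodic point in its orbit and lies on a cycle of length $n$. When $n=1$, the point is \emph{prefixed}.

Let ${\mathcal P}_3$ and ${\mathcal M}_2$ be the moduli spaces of cubic polynomials and of quadratic rational maps. The classes of maps having a critical point (a finite one, for polynomials) of preperiod $k$ and eventual period $n$ form curves $\cS_{k,n}\subset{\mathcal P}_3$ and, for $k\neq 1$, $\cV_{k,n}\subset{\mathcal M}_2$. Their study goes back to John Milnor \cite{milnorquad,milnorcubic}, and they are conjectured to be irreducible. Matthieu Arfeux and Jan Kiwi \cite{arfeuxkiwi} proved this for $\cS_{0,n}$, and Niladri Patra \cite{patra2} for $\cS_{k,2}$. The prefixed case is due to Xavier Buff, Adam Epstein and Sarah Koch \cite{bek}.

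\begin{theorem}[\cite{bek}]\label{theo:cubic}
The curve $\cS_{k,1}$ is irreducible for every $k\geq 0$.
\end{theorem}

The proof in \cite{bek}, inspired by Thierry Bousch \cite{bousch}, has three steps once an equation has been written down. A smooth rational point and a Galois argument reduce the problem from $\C$ to $\Q$. An irreducibility result of Vefa Goksel \cite{goksel} for the family $z^3+c$ then shows that a reducible equation would have a linear factor. A study of the curve at infinity excludes this factor. Patra \cite{patra1} gave another proof, valid in every odd prime degree. It also passes from $\Q$ to $\C$, and it obtains irreducibility over $\Q$ from a resultant form of the Eisenstein criterion and a weak form of Thurston rigidity.

In \S\ref{sec:cubic} we replace all of these steps by one observation. The equation has the form
\[c^N+6a+3c\,U(a,c)=0\quad\text{with}\quad U\in\Z[a,c].\]
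If it factors over $\C$, then the product of the roots $c$ of one factor does not depend on $a$. But every root for $a=0$ is $3$-adically smaller than every root for $a=1$.

\begin{theorem}[\cite{bek}]\label{theo:quad}
The curve $\cV_{k,1}$ is irreducible for every $k\geq 2$.
\end{theorem}

In \cite{bek}, this also rests on the reduction to $\Q$ and on Goksel's result, now at the prime $2$. In \S\ref{sec:quad} we use neither: in suitable coordinates, the Eisenstein argument applies over $\C[b]$, where $b$ is the multiplier of the fixed point up to a nonzero factor.

Finally, \cite{bek} answers some cases of a question of Milnor \cite{milnoruni} on Galois conjugacy of unicritical polynomials. That result is Theorem~\ref{theo:uni} below, and we reprove it in \S\ref{sec:uni}.

None of our proofs uses a result from the papers above. Besides elementary algebra, we only need the fact that the $p$-adic absolute value extends to $\overline\Q\subset\C$. We fix such an extension and write it $|\cdot|_p$. It is ultrametric, and is at most $1$ on algebraic integers.

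\section{Cubic polynomials}\label{sec:cubic}

Moving a critical point to $0$ and rescaling, we may write a cubic polynomial as
\[F_{a,c}(z)=z^3+3az^2+c,\qquad (a,c)\in\C^2.\]
Let $\cS_k\subset\C^2$ be the set of parameters for which $0$ is prefixed with preperiod $k$. Since $\cS_{k,1}$ is the image of $\cS_k$ under the regular map $\C^2\to{\mathcal P}_3$, it suffices to prove that $\cS_k$ is irreducible.

\subsection{An equation for $\cS_k$}

Set $P_j:=F_{a,c}^{\circ j}(0)\in\Z[a,c]$ and
\[H(z,w):=\frac{F_{a,c}(z)-F_{a,c}(w)}{z-w}=z^2+zw+w^2+3a(z+w).\]
For $k\geq 1$, the set $\cS_k$ is given by $P_{k+1}=P_k\neq P_{k-1}$, that is, by
\[H(P_{k-1},P_k)=0\quad\text{and}\quad P_k\neq P_{k-1}.\]
The sets $\cS_0=\{c=0\}$ and $\cS_1=\{c=-3a\neq 0\}$ are irreducible. From now on, $k\geq 2$ and $N:=2\cdot 3^{k-1}-1$.

\begin{lemma}\label{lem:equation}
We have $H(P_{k-1},P_k)=cR$, where $R$ is monic of degree $N$ in $c$ and
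\begin{equation}\label{eq:cubic}
R=c^N+6a+3c\,U\quad\text{with}\quad U\in\Z[a,c].
\end{equation}
\end{lemma}

\begin{proof}
By induction on $j\geq 1$, the polynomial $P_j$ is monic of degree $3^{j-1}$ in $c$, and $P_j\equiv c\pmod{c^2}$. So $H(P_{k-1},P_k)$ is monic of degree $N+1$ in $c$ and is congruent to $6ac$ modulo $c^2$. Modulo $3$, we have $H\equiv(z-w)^2$, hence $P_{j+1}-P_j\equiv(P_j-P_{j-1})^3$. Since $P_1-P_0=c$, this gives $P_k-P_{k-1}\equiv c^{3^{k-1}}$ and $H(P_{k-1},P_k)\equiv c^{N+1}$. Thus $R-c^N-6a$ is divisible both by $c$ and by $3$.
\end{proof}

Up to the change of coordinate $c=b-a$, this is the polynomial $R_k$ of \cite[\S1.1]{bek}, where the value $6a$ is noted in a remark. The congruence modulo $3$ appears in \cite{bek} for $a=0$, and in \cite{patra1,patra2} in general.

As $c$ divides $P_k-P_{k-1}$, we have
\[\cS_k=\{R=0\}\ssm\{P_k=P_{k-1}\}.\]
The polynomial $P_k-P_{k-1}$ has degree $3^{k-1}<N$ in $c$, so it is not a multiple of $R$. The next proposition therefore shows that $\cS_k$ is an irreducible curve with finitely many points removed, which proves Theorem~\ref{theo:cubic}.

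\subsection{Irreducibility over $\C$}

\begin{proposition}\label{prop:cubic}
The polynomial $R$ is irreducible in $\C[a,c]$.
\end{proposition}

\begin{proof}
Let $a\in\{0,1\}$ and let $\gamma$ be a root of $R(a,\cdot)$. Then $\gamma$ is an algebraic integer, and \eqref{eq:cubic} reads
\[\gamma^N=-6a-3\gamma\,U(a,\gamma).\]
This shows first that $|\gamma|_3<1$, and then that $|3\gamma\,U(a,\gamma)|_3<|3|_3=|6|_3$. So, with $\rho:=|3|_3^{1/N}$,
\[|\gamma|_3=\rho\ \text{ if }a=1\qquad\text{and}\qquad|\gamma|_3<\rho\ \text{ if }a=0.\]

Now write $R=ST$ in $\C[a,c]$. Since $R$ is monic in $c$, we may take $S$ and $T$ monic in $c$. Since $S(a,0)T(a,0)=6a$, one of these two polynomials in $a$, say $T(a,0)$, is a constant $\tau$. Suppose that $T$ has degree $m\geq 1$ in $c$. Then $(-1)^m\tau$ is the product of the $m$ roots of $T(1,\cdot)$, so $\tau$ is algebraic and $|\tau|_3=\rho^m$. It is also the product of the $m$ roots of $T(0,\cdot)$, so $|\tau|_3<\rho^m$. This is a contradiction. Hence $m=0$ and $T=1$.
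\end{proof}

\begin{remark}
The proof applies in any odd prime power degree $D=p^e$; the case $e=1$ is due to Patra \cite{patra1}. Take the family
\[z^D+p\,(a_{D-1}z^{D-1}+\cdots+a_2z^2)+c\]
and $k\geq 2$. Then $H\equiv(z-w)^{D-1}\pmod p$, and the part of $H$ of degree at most $1$ in $(z,w)$ is $pa_2(z+w)$. As in Lemma~\ref{lem:equation}, $R$ is monic in $c$ and equals $c^N+2pa_2+pc\,U$, with $N=(D-1)D^{k-1}-1>D^{k-1}$. Comparing the roots for $(a_2,\ldots,a_{D-1})=(1,0,\ldots,0)$ and $(0,\ldots,0)$ shows that $R$ is irreducible over $\C$. So the set of parameters for which $0$ is prefixed with preperiod $k$ is irreducible.
\end{remark}

\section{Quadratic rational maps}\label{sec:quad}

Suppose that a critical point of a quadratic rational map $f$ lands on a fixed point with preperiod $k\geq 2$. The critical point, its image and the fixed point are distinct, so we may place them at $0$, $1$ and $\infty$. Then $f-1$ has a double zero at $0$ and a pole at $\infty$, so $f$ is one of the quadratic maps
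\[G_{a,b}(z)=1+\frac{z^2}{a(1-bz)},\qquad a\in\C\ssm\{0\},\quad b\in\C.\]
Let $\cV_k$ be the set of such parameters for which $0$ lands on $\infty$ with preperiod $k$. Its image in ${\mathcal M}_2$ is $\cV_{k,1}$, so it suffices to prove that $\cV_k$ is irreducible.

\subsection{An equation for $\cV_k$}

Define $P_j,Q_j\in\Z[a,b]$ by
\[P_1=Q_1=1,\qquad Q_{j+1}=aQ_j(Q_j-bP_j),\qquad P_{j+1}=Q_{j+1}+P_j^2.\]
For $a\neq 0$, induction shows that $P_j$ and $Q_j$ do not both vanish and that $G_{a,b}^{\circ j}(0)=P_j/Q_j$. The map $G_{a,b}$ has a finite pole only when $b\neq 0$, and this pole is $1/b$. Hence
\[\cV_k=\{R=0\}\ssm\{ab=0\}\quad\text{with}\quad R:=Q_{k-1}-bP_{k-1}.\]
For $k=2$ we get $R=1-b$, and $\cV_2$ is a punctured line. From now on, $k\geq 3$ and $N:=2^{k-2}-1$.

The recursion shows that, for $j\geq 2$, the polynomials $P_j$ and $Q_j$ have degree at most $2^{j-1}-1$ in $a$, and that
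\[Q_j(a,0)=a^{2^{j-1}-1},\qquad Q_j(0,b)=0,\qquad P_j(0,b)=1.\]
Consequently,
\begin{equation}\label{eq:quad}
\deg_aR\leq N,\qquad R(a,0)=a^N\qquad\text{and}\qquad R(0,b)=-b.
\end{equation}
In particular, $\cV_k$ is the curve $\{R=0\}$ with the origin removed, and Theorem~\ref{theo:quad} follows from the next proposition.

\subsection{Irreducibility over $\C$}

\begin{proposition}\label{prop:quad}
The polynomial $R$ is irreducible in $\C[a,b]$.
\end{proposition}

\begin{proof}
Write $R=ST$ and use \eqref{eq:quad}. Since $S(0,b)T(0,b)=-b$, we may assume that $T(0,b)$ is a nonzero constant. Then $T(a,0)$ divides $a^N$ and does not vanish at $0$, so it is constant too. Therefore $S(a,0)$ has degree $N\geq\deg_aR$, which forces $\deg_aT=0$. Thus $T=T(0,b)$ is constant.
\end{proof}

\begin{remark}
This is the Eisenstein argument at the prime $b\in\C[b]$. It works because a critical fixed point of a quadratic map has no other preimage, so the curve can meet the line $b=0$ only at a degenerate map. Intersecting with the line of polynomials is an idea of Milnor \cite{milnorquad}. Smooth points at degenerate maps are used in \cite{bek} and by Rohini Ramadas \cite{ramadas} to pass from $\Q$ to $\C$. Here every component contains the smooth point, so no such passage is needed.
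\end{remark}

\section{Unicritical polynomials}\label{sec:uni}

Let $D=p^e$ be a prime power and set
\[f_a(z):=az^D+1\quad\text{and}\quad P_j:=f_a^{\circ j}(0)\in\Z[a].\]
For $j\geq 1$, the polynomials $P_j$ are monic of increasing degrees, and $P_j(0)=1$. By the preperiod and eventual period of a parameter $a$, we mean those of $0$ under $f_a$.

Let $R_n$ be the monic polynomial with simple roots at the parameters for which $0$ is periodic of period $n$. From $P_n=aP_{n-1}^D+1$ we get $P_n-aP_n'\equiv 1\pmod p$. So $P_n$ has simple roots modulo $p$, hence also in $\C$; this argument is Gleason's (see \cite{buff}). It follows that $P_n=\prod_{m\mid n}R_m$, with $R_m\in\Z[a]$.

Let $k\geq 2$ and $n\geq 1$, and let $d\geq 2$ divide $D$. Let $R_{k,n,d}$ be the monic polynomial with simple roots at the parameters $\alpha$ of preperiod $k$ and eventual period $n$ such that
\begin{equation}\label{eq:omega}
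P_{k+n-1}(\alpha)=\omega P_{k-1}(\alpha)\quad\text{for some primitive $d$-th root of unity }\omega.
\end{equation}

\begin{theorem}[\cite{bek}]\label{theo:uni}
If $n=1$, or if $R_n$ is irreducible modulo $p$, then $R_{k,n,d}$ is irreducible over $\Q$.
\end{theorem}

As observed in \cite{bek}, the hypothesis holds for $n=2$, and for $n=3$ when $D\in\{2,8\}$. The first cases of the theorem are due to Goksel \cite{goksel}, who later extended it for prime $D$ in \cite{goksel2}.

The proof in \cite{bek} computes all the resultants of $R_{k,m,d}$ with $R_n$, finds $R_{k,n,d}$ modulo $p$ by M\"obius inversion, and applies a generalized Eisenstein criterion. We keep the classical principle behind that criterion, due to Sch\"onemann: if $\m$ is a maximal ideal, an element of $\m\ssm\m^2$ has exactly one irreducible factor in $\m$. We avoid both computations by letting the dynamics modulo $p$ identify this factor.

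\subsection{The critical orbit modulo $p$}

Write $x\mapsto\bar x\in\overline\F_p$ for the reduction of algebraic integers modulo the ideal $\{|x|_p<1\}$. Set $B_1:=a$ and $B_n:=R_n$ for $n\geq 2$.

\begin{lemma}\label{lem:modp}
A parameter $t\in\overline\F_p$ has eventual period $n$ if and only if $B_n(t)=0$.
\end{lemma}

\begin{proof}
If $t=0$, the eventual period is $1$, and $t$ is not a root of any $P_n$. If $t\neq 0$, then $f_t$ permutes the finite field $\F_p(t)$, so $0$ is periodic, of some period $m\geq 2$. Then $t$ is a root of $P_m$ and of no $P_j$ with $1\leq j<m$, so $R_m(t)=0$. If also $R_n(t)=0$, then $P_n(t)=0$ and $m$ divides $n$. Since $P_n$ has simple roots modulo $p$, we get $n=m$.
\end{proof}

The next lemma is a standard contraction argument; compare \cite{goksel}.

\begin{lemma}\label{lem:period}
If $\alpha$ is an algebraic integer and $0$ has finite orbit under $f_\alpha$, then $\alpha$ and $\bar\alpha$ have the same eventual period.
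\end{lemma}

\begin{proof}
We must show that reduction is injective on the cycle. Suppose that $x\neq y$ lie on the cycle and $\bar x=\bar y$. The quotient
\[\frac{f_\alpha(x)-f_\alpha(y)}{x-y}=\alpha\sum_{i+j=D-1}x^iy^j\]
reduces to $D\bar\alpha\bar x^{D-1}=0$, so $|f_\alpha(x)-f_\alpha(y)|_p<|x-y|_p$. The points $f_\alpha(x)$ and $f_\alpha(y)$ form another such pair. Going once around the cycle gives $|x-y|_p<|x-y|_p$, which is absurd.
\end{proof}

\subsection{An equation for the parameters}

Fix $k$, $n$ and $d$ as in Theorem~\ref{theo:uni}, and write $B:=B_n$. By hypothesis, $B$ is irreducible modulo $p$. So $\m:=(p,B)$ is a maximal ideal of $\Z[a]$, and it consists of the polynomials vanishing at any given root $t\in\overline\F_p$ of $B$. Set $E:=P_n$ if $n$ divides $k-1$ and $E:=1$ otherwise, and let
\[X:=P_{k+n-1}/E\quad\text{and}\quad Y:=P_{k-1}/E.\]

\begin{lemma}\label{lem:XY}
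We have $X,Y\in\Z[a]$, $X\equiv Y\pmod B$ and $Y\notin\m$.
\end{lemma}

\begin{proof}
If $n=1$, then $E=1$ and $X\equiv Y\equiv 1\pmod a$. Assume $n\geq 2$, so that $B$ divides $P_n$. As in Poonen's lemma in \cite[\S3.1]{bek}, we apply $f_a$ repeatedly to $P_{n+1}\equiv P_1\pmod{P_n^2}$ and get
\[P_{j+n}\equiv P_j\pmod{P_n^2}\quad\text{for all }j\geq 1.\]
If $n$ divides $k-1$, this gives $X\equiv Y\equiv 1\pmod{P_n}$. Otherwise it gives $X\equiv Y\pmod{P_n}$, and $Y(t)=f_t^{\circ(k-1)}(0)\neq 0$ because $0$ is periodic of period $n$ for $f_t$, by Lemma~\ref{lem:modp}.
\end{proof}

Let $\Phi_d$ be the homogeneous $d$-th cyclotomic polynomial, of degree $\varphi(d)$, and put $W:=\Phi_d(X,Y)\in\Z[a]$. This polynomial is monic since $\deg X>\deg Y$. As $d$ is a power of $p$, we have $\Phi_d(1,1)=p$, so
\begin{equation}\label{eq:W}
W\equiv p\,Y^{\varphi(d)}\pmod B.
\end{equation}
Every root $\alpha$ of $W$ is an algebraic integer satisfying \eqref{eq:omega}, hence $P_{k+n}(\alpha)=P_k(\alpha)$.

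\begin{lemma}\label{lem:roots}
The roots of $R_{k,n,d}$ are the roots of $W$ of eventual period $n$.
\end{lemma}

\begin{proof}
At a root of $R_{k,n,d}$, the point $0$ is not periodic, so $E\neq 0$, and \eqref{eq:omega} gives $W=0$. Conversely, let $\alpha$ be a root of $W$ of eventual period $n$. Its preperiod is at most $k$. If it is smaller, then $P_{k+n-1}(\alpha)=P_{k-1}(\alpha)$, and \eqref{eq:omega} gives $P_{k-1}(\alpha)=0$. So $0$ is periodic, of period $n\geq 2$, and $B(\alpha)=0$. By \eqref{eq:W}, $Y(\alpha)=0$. Then $\bar\alpha$ is a common root of $B$ and $Y$, contradicting $Y\notin\m$.
\end{proof}

\subsection{Irreducibility over $\Q$}

\begin{proof}[Proof of Theorem~\ref{theo:uni}]
By \eqref{eq:W}, $W\in\m$. If $W$ were in $\m^2\subset(p^2,B)$, we could cancel $p$ in the torsion-free ring $\Z[a]/(B)$ and get $Y^{\varphi(d)}\in\m$, contrary to Lemma~\ref{lem:XY}. So exactly one monic irreducible factor $A\in\Z[a]$ of $W$ lies in $\m$.

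By Lemmas~\ref{lem:modp}, \ref{lem:period} and \ref{lem:roots}, a root $\alpha$ of $W$ is a root of $R_{k,n,d}$ if and only if $B(\bar\alpha)=0$. In that case, the minimal polynomial of $\alpha$ vanishes at $\bar\alpha$, so it lies in $\m$ and equals $A$. Conversely, since $A\in\m$, some root $\alpha$ of $A$ satisfies $B(\bar\alpha)=0$. The roots of $R_{k,n,d}$ form a Galois invariant set, which therefore contains all the roots of $A$. Hence $R_{k,n,d}=A$.
\end{proof}

\end{document}
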